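\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\br}{\mathbf r}
\newcommand{\bm}{\mathbf m}
\newcommand{\uA}{\underline A}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\corad}{corad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
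\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\title[Classification of Representation-Finite Gorenstein Orders]{Realization of $0$-Calabi-Yau Configurations and Classification of Representation-Finite Gorenstein Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Under two hypotheses on the radicals of projective modules, Wiedemann and Luo attached a Dynkin diagram, a group and a configuration to each representation-finite Gorenstein order. We remove the hypotheses and prove the full converse, which gives the exact list of Auslander-Reiten quivers. We then classify the orders themselves over $k[[t]]$, for an algebraically closed field $k$ of any characteristic. They are determined by their Auslander-Reiten quivers except in characteristics $2$, $3$ and $5$, where we find all non-standard forms.
\end{abstract}
\maketitle

\section{Introduction}
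Gorenstein orders lie between two classes of rings whose representation-finite members are completely known over an algebraically closed field. A representation-finite self-injective algebra is determined up to Morita equivalence by its Auslander-Reiten quiver, apart from Riedtmann's non-standard algebras in characteristic $2$ \cite{Ri}. The representation-finite commutative Gorenstein curve singularities are the simple ones \cite{GK}, and these have extra forms in characteristics $2$, $3$ and $5$ \cite{KiSt}. Special classes of noncommutative orders have also been classified, such as primary orders \cite{HN} and noncommutative plane curves \cite{CI}. For Gorenstein orders in general, the results known to us describe only the Auslander-Reiten quiver.

Let $\Lambda$ be a ring-indecomposable representation-finite Gorenstein order over a complete discrete valuation ring $R$. Consider the following conditions on its indecomposable projective modules:
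\begin{itemize}
\item[(a)] their radicals are indecomposable and non-projective;
\item[(b)] their radicals are pairwise non-isomorphic.
\end{itemize}
Under these conditions, Wiedemann \cite{Wi} and Luo \cite[Theorem 1.1]{Lu} described the Auslander-Reiten quiver $\mathfrak A(\Lambda)$ as $(\ZZ\Delta/G)_C$, for a Dynkin diagram $\Delta$, a group $G$ and a configuration $C$ (see Theorem \ref{th:WL}). Wiedemann obtained a partial converse, and Luo listed all configurations, using $2$-Brauer relations in the classical types. Our first result removes (a) and (b) and gives the whole converse. The notation is explained in Section \ref{s:pre}.

\begin{theorem}\label{th:A}
A valued translation quiver is the Auslander-Reiten quiver of a ring-indecomposable representation-finite Gorenstein order if and only if it is one of the following:
\begin{itemize}
\item[(I)] a trivially valued oriented cycle of projective-injective vertices;
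\item[(II)] a ribbon quiver;
\item[(III)] $(\ZZ\Delta/G)_C$, where $\Delta\ne A_1$ is a Dynkin diagram, $G\neq1$ is weakly admissible and $C$ is a $G$-invariant configuration.
\end{itemize}
The trivially valued quivers in this list occur over every $R$. If the residue field of $R$ is finite, then all quivers in the list occur over $R$.
\end{theorem}

Our main result classifies the orders. Let $k$ be algebraically closed of characteristic $p\ge0$ and let $R=k[[t]]$. Then exactly the trivially valued quivers occur. An automorphism $g$ of $\ZZ\Delta$ is determined by the induced automorphism $\bar g$ of $\Delta$ and by the number $|g|$ of arrows through which it moves each vertex forward; thus $|\tau^{-1}|=2$. We define a finite set $\cB_p(\Delta)\subset\Aut(\ZZ\Delta)$ by the following table, in which $\sigma$ is a diagram automorphism of order two. In all other cases we put $\cB_p(\Delta)=\varnothing$.
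\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$\Delta$&$p=2$&$p=3$&$p=5$\\ \hline
$A_n$&all $g$ with $\bar g\ne1$ and $1\le|g|\le n-3$&&\\ \hline
$D_n$&$\tau^{-i}\sigma^{i+1}$ for $1\le i\le n-3$&&\\ \hline
$E_6$&$\tau^{-1},\ \tau^{-1}\sigma,\ \tau^{-4}\sigma$&$\tau^{-2}$&\\ \hline
$E_7$&$\tau^{-1},\ \tau^{-3},\ \tau^{-7}$&$\tau^{-2}$&\\ \hline
$E_8$&$\tau^{-1},\ \tau^{-3},\ \tau^{-7},\ \tau^{-13}$&$\tau^{-2},\ \tau^{-8}$&$\tau^{-4}$\\ \hline
\end{tabular}
\end{center}
Put $\cB(Q)=G\cap\cB_p(\Delta)$ if $Q=(\ZZ\Delta/G)_C$, and $\cB(Q)=\varnothing$ if $Q$ is of type (I) or (II).

\begin{theorem}\label{th:B}
Let $k$ be algebraically closed and let $Q$ be a trivially valued quiver from Theorem \ref{th:A}. Up to isomorphism of $k$-algebras, there are exactly
\[1+\#\cB(Q)\]
basic Gorenstein $k[[t]]$-orders with Auslander-Reiten quiver $Q$. They are
\[eA(\bm)e\qquad\text{and}\qquad eA(\bm+\xi_g)e\quad(g\in\cB(Q)).\]
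Here $A(\bm)$ is the completed mesh algebra of $Q$, the idempotent $e$ is the sum of the projective vertices, and $A(\bm+\xi_g)$ arises by adding to one mesh relation a path $\xi_g$ of length $|g|+2$, specified in Section \ref{s:def}.
\end{theorem}

In particular there are no continuous families, and the number of forms does not depend on $C$. Together with Luo's list of configurations, Theorem \ref{th:B} lists all representation-finite Gorenstein $k[[t]]$-orders up to $k$-linear Morita equivalence. With Example \ref{ex} it gives the following.

\begin{corollary}
The Auslander-Reiten quiver is a complete $k$-linear Morita invariant of representation-finite Gorenstein $k[[t]]$-orders if and only if $p\notin\{2,3,5\}$.
\end{corollary}

As for curve singularities, the central parameter $t$ is not part of the structure being classified. We do not classify the orders over other base rings. In mixed characteristic there can be no finite list, since all finite extensions of discrete valuation rings $R\subset R'$ give the same quiver.

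Roggenkamp showed that the orders violating (a) or (b) are B\"ackstr\"om orders; see \cite[Section 1]{Lu}. The existence part of Theorem \ref{th:A} overlaps with Wiedemann's partial converse and with Iyama's general characterization of finite Auslander-Reiten quivers of orders \cite{Iy}. We give a direct proof, because we need it for every $R$ and also for deformed mesh relations. Jin \cite{Ji} proved a realization theorem for negative Calabi-Yau configurations and dg algebras. Deformed mesh relations of finite-dimensional self-injective algebras were studied by Bia\l kowski, Erdmann and Skowro\'nski \cite{BES,BES2}; the classification in \cite{BES2} is the stable counterpart of our case $\Delta=A_{2n}$, $|\gamma|=1$, where $\gamma$ generates $G$. Related phenomena in small characteristic appear in \cite{Ka,Ta}. In type $E$ we use Schedler's computation \cite{Sc} of the zeroth Hochschild homology of preprojective algebras.

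The proofs have two main steps.
\begin{itemize}
\item[(A)] We embed the mesh algebra of a configuration in a product of matrix algebras over Laurent polynomial rings, with equality in large degrees. The embedding survives every deformation of the relations, so every deformation comes from a Gorenstein order.
\item[(B)] We show that deformations have one parameter for each element of $\cB(Q)$, and that only the position of the first non-zero parameter matters.
\end{itemize}
Section \ref{s:pre} fixes notation and Section \ref{s:shape} removes (a) and (b). Step (A) and the proof of Theorem \ref{th:A} occupy Sections \ref{s:mesh} and \ref{s:real}. Section \ref{s:def} reduces step (B) to two propositions, which are proved for types $A$, $D$ and $E$ in Sections \ref{s:A}, \ref{s:D} and \ref{s:E}.

\section{Preliminaries}\label{s:pre}
Throughout, $R$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $k$. Maps and paths are composed from left to right. We follow \cite[Section 2]{Lu} for orders and their categories $\CM\Lambda$ of left lattices. In particular, the sink map of $X$ starts at $\bigoplus Y^{d_{YX}}$, and the source map of $X$ ends at $\bigoplus Y^{d'_{XY}}$. For an indecomposable projective-injective lattice $P$ these maps are the inclusions $\rad P\to P$ and $P\to\corad P$, which have simple cokernels. We write $J$ for the radical of the algebra under discussion, and $\gr$ refers to the $J$-adic filtration.

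\subsection{Translation quivers}
Let $\Delta\neq A_1$ be a Dynkin diagram with Coxeter number $\kappa$, and colour its vertices alternately by $\ZZ/2$. The vertices of $\ZZ\Delta$ are the pairs $(i,n)$ in which the \emph{height} $n\in\ZZ$ is congruent to the colour of $i$. There is an arrow $(i,n)\to(j,n+1)$, valued as in $\Delta$, whenever $i$ and $j$ are adjacent, and $\tau(i,n)=(i,n-2)$. Each automorphism has the form $g(i,n)=(\bar gi,n+|g|)$.

A group $G$ of automorphisms is \emph{weakly admissible} if $x$ and $gx$ have no common direct successor, for all vertices $x$ and all $g\ne1$ in $G$. An automorphism with $|g|=0$ fixes a vertex. Hence a weakly admissible group $G\neq1$ is infinite cyclic, and we denote by $\gamma$ its generator with $|\gamma|>0$.

Following \cite[Sections 4, 5]{Lu}, put $h_{-1}=0$, $h_0(y,x)=\delta_{yx}$,
\[h_n(y,x)=\max\Big\{0,\ \sum_vd_{yv}h_{n-1}(v,x)-h_{n-2}(\tau^{-1}y,x)\Big\},\qquad h=\sum_nh_n.\]
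The second entry of the maximum is non-negative for $n\le\kappa-2$ and non-positive afterwards. Moreover $h_{\kappa-2}(y,x)=\delta_{y,\omega x}$ for an automorphism $\omega$ with $|\omega|=2-\kappa$.

\begin{definition}
A \emph{configuration} is a set $C$ of vertices of $\ZZ\Delta$ such that
\begin{itemize}
\item[(C1)] for each vertex $x$, we have $h(x,c)>0$ for some $c\in C$;
\item[(C2)] $\omega C=C$, and $h(c',c)=\delta_{c',c}+\delta_{c',\omega c}$ for all $c,c'\in C$.
\end{itemize}
The quiver $(\ZZ\Delta)_C$ has an additional projective-injective vertex $p_c$ and trivially valued arrows $c\to p_c\to\tau^{-1}c$ for each $c\in C$. If $GC=C$, its quotient by $G$ is denoted by $(\ZZ\Delta/G)_C$.
\end{definition}

We put $\hgt p_c=\hgt c+1$, and we call non-projective vertices \emph{stable}.

\begin{theorem}[\cite{Wi}, {\cite[Theorem 1.1 and Section 5]{Lu}}]\label{th:WL}
Let $\Lambda$ be a ring-indecomposable representation-finite Gorenstein order satisfying \textup{(a)} and \textup{(b)}, such that all arrows $\rad P\to P$ are trivially valued. Then $\mathfrak A(\Lambda)$ is of type \textup{(III)}.
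\end{theorem}

The condition on valuations follows from (a) if $k$ is algebraically closed. It is not listed in \cite{Lu}, but it is used there when lengths over $\End(P)$ and $\End(\rad P)$ are compared. It cannot be omitted: the order $\mathbb R+t\,\mathbb C[[t]]$ satisfies (a) and (b), and its quiver is of the following kind, with one point of colour $3$.

\begin{definition}
Take a finite non-empty set with a permutation $\tau$ and an involution $\iota$ which together act transitively. Give each fixed point of $\iota$ a colour $1$, $2$ or $3$. The associated \emph{ribbon quiver} has this set as its stable vertices, with translation $\tau$. Its projective-injective vertices and its arrows are as follows:
\begin{itemize}
\item for each $\iota$-orbit $\{y,y'\}$ of size two, one vertex with arrows from $\tau y$ and $\tau y'$, and arrows to $y$ and $y'$;
\item for each $y$ of colour $1$, two vertices $v$, each with arrows $\tau y\to v\to y$;
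\item for each $y$ of colour $2$, one vertex $v$ with arrows $\tau y\xrightarrow{(2,1)}v\xrightarrow{(1,2)}y$;
\item for each $y$ of colour $3$, one vertex $v$ with arrows $\tau y\xrightarrow{(1,2)}v\xrightarrow{(2,1)}y$.
\end{itemize}
\end{definition}

\subsection{Mesh algebras}
Let $Q$ be a trivially valued translation quiver whose projective and injective vertices coincide. For an arrow $a\colon x\to y$ with $x$ stable, let $a^*$ be the arrow $y\to\tau^{-1}x$. The \emph{meshes} $m_x=\sum_{s(a)=x}aa^*$ form a family $\bm$. We write $k(Q)$ and $R(Q)$ for the path algebras modulo the meshes, graded by length. For infinite $Q$ we regard them as categories.

Let $\Delta$ be simply laced and $k$ any field. Then $k(\ZZ\Delta)$ is the category of indecomposables in the bounded derived category of a quiver of type $\Delta$ \cite{Ha}. We have $h(y,x)=\dim k(\ZZ\Delta)(y,x)$, and $\omega^{-1}$ is induced by the Serre functor. Paths of length greater than $\kappa-2$ vanish. Serre duality and the Auslander-Reiten triangles give
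\begin{gather}
h(x,c)=h(\omega c,x),\label{eq:serre}\\
h(\omega c,x)-\sum_{y\to x}h(\omega c,y)+h(\omega c,\tau x)=\delta_{x,\omega c}+\delta_{x,\tau^{-1}c}.\label{eq:knit}
\end{gather}
By \eqref{eq:serre}, the quiver opposite to $(\ZZ\Delta)_C$ also comes from a configuration.

Now let $Q$ be a trivially valued quiver from Theorem \ref{th:A}, and let $e$ be the sum of the idempotents at its projective vertices. Let $\cI$ be the closed ideal generated by $e$ in the completed path algebra $\widehat{kQ}$.

\begin{definition}
A \emph{deformation} is a family $\br=(r_x)$ in $\widehat{kQ}$, indexed by the stable vertices, with $r_x\in m_x+e_xJ^3e_{\tau^{-1}x}$. We denote by $A(\br)$ the quotient of $\widehat{kQ}$ by the closed ideal generated by $\br$, and by $\uA(\br)$ the further quotient by $\cI$. We write $\br\sim\br'$ if there is an isomorphism $A(\br)\cong A(\br')$ fixing every $e_x$.
\end{definition}

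For a graded homomorphism $kQ\to A$, the linearization of the meshes is the map
\begin{gather*}
\partial\colon\bigoplus_ae_{s(a)}A_{d+1}e_{t(a)}\longrightarrow\bigoplus_{x\text{ stable}}e_xA_{d+2}e_{\tau^{-1}x},\\
\partial(u)_x=\sum_{s(a)=x}(u_aa^*+au_{a^*}).
\end{gather*}
We denote its cokernel by $T_d(A)$ and put $T_d=T_d(k(Q)/(e))$.

\begin{lemma}\label{le:rot}
In $kQ$, every path from $x$ to $\tau^{-1}x$ through a projective vertex equals $\partial u$ for some $u$ with entries in $\cI$. Consequently $T_d(k(Q))=T_d$.
\end{lemma}
\begin{proof}
Write the path as $av$ with $a$ an arrow, and place $v$ in the component $a^*$. If $t(a)$ is projective, then $\partial v=av$. Otherwise $\partial v=av+va^{**}$, and the path $va^{**}$ reaches a projective vertex one step earlier than $av$. The claim follows by induction.
\end{proof}

\section{Removing the conditions on radicals}\label{s:shape}

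\begin{proposition}\label{pr:nec}
For every ring-indecomposable representation-finite Gorenstein order $\Lambda$, the quiver $\mathfrak A(\Lambda)$ is of type \textup{(I)}, \textup{(II)} or \textup{(III)}.
\end{proposition}
\begin{proof}
The quiver is connected. Suppose first that there is an arrow $P'\to P$ between projectives. Then $P'$ is a summand of $\rad P$, and $P$ is a summand of $\corad P'$. Comparing ranks over $R$ gives $\rad P\cong P'$ and $\corad P'\cong P$. Thus $\corad P'/P'$ is the top of $P$, so $P'\cong\nu P$ for the Nakayama functor $\nu$. As $\nu$ is an autoequivalence, the $\nu$-orbit of $P$ is a component of type (I).

Suppose now that there is no such arrow. For a non-projective indecomposable $X$, let $E_X$ be the middle term of the almost split sequence starting at $X$. Let $P$ be indecomposable projective, and decompose $\rad P=X_1\oplus\dots\oplus X_s$ into indecomposables. Then $\corad P\cong\bigoplus\tau^{-1}X_i$, and $P$ is a summand of each $E_{X_i}$. Hence
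\[2\rk P=\sum_i\rk E_{X_i}\ge s\rk P.\]
If $s=2$, then $E_{X_1}=E_{X_2}=P$. If $s=1$, then $\rk E_{X_1}=2\rk P$. Suppose in this case that $P\oplus P'$ is a summand of $E_{X_1}$, with $P'$ indecomposable projective. The same alternative for $P'$ gives $\rad P'\cong X_1$, so $E_{X_1}=P\oplus P'$ by ranks. Therefore each $P$ satisfies exactly one of the following:
\begin{itemize}
\item[(i)] $E_X$ is projective for every indecomposable summand $X$ of $\rad P$;
\item[(ii)] $X=\rad P$ is indecomposable and $E_X=P\oplus E'$, where $E'\ne0$ has no projective summand.
\end{itemize}
The $X$ with $E_X$ projective are the isolated vertices of the stable quiver, so they form a $\tau$-invariant set. Together with the projectives satisfying (i), they form a union of components. So either all $P$ satisfy (ii), and Theorem \ref{th:WL} applies, or all $E_X$ are projective.

In the latter case we have found four local shapes: $s=2$ with $X_1\ncong X_2$; $E_X=P\oplus P'$ with $P\ncong P'$; $s=2$ with $X_1\cong X_2$; and $E_X=P^2$. These are, in order, the four pieces of a ribbon quiver.
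\end{proof}

\begin{proposition}\label{pr:ribbon}
The existence statements of Theorem \ref{th:A} hold for types \textup{(I)} and \textup{(II)}.
\end{proposition}
\begin{proof}
Type (I) is realized by hereditary orders in matrix algebras. For a ribbon quiver, put $R'=R$ if colours $2$ and $3$ are absent. Otherwise $k$ is finite, and we let $R'$ be the unramified quadratic extension of $R$. Let $k'$ be the residue field of $R'$.

Choose a product $H$ of hereditary $R'$-orders in matrix algebras whose indecomposable projectives $H_y$ satisfy $\rad H_y\cong H_{\tau\iota y}$. We arrange that $H/\rad H=\prod_yM_{n_y}(k')$, where $n_y=2$ for colours $1$ and $2$, and $n_y=1$ otherwise. For the four kinds of $\iota$-orbits take, respectively, the subalgebras
\[k'\subset k'\times k',\qquad k'\times k'\subset M_2(k'),\qquad k''\subset M_2(k'),\qquad k\subset k',\]
where $k''/k'$ is a quadratic field extension. Let $\Lambda\subset H$ be the preimage of their product.

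Then $\rad\Lambda=\rad H$. By \cite{RR}, the indecomposable $\Lambda$-lattices correspond to the non-simple indecomposable representations of the $(H/\rad H,\Lambda/\rad\Lambda)$-bimodule $H/\rad H$. Its diagram is a union of copies of $A_3$ and $B_2$, which contribute three and two lattices each. So the indecomposable lattices are the projectives and the $H_y$.

In each of the four cases the projective cover of $H_y$ is a non-split sequence
\[0\to\rad H_{\iota y}\to E\to H_y\to0,\qquad \rad H_{\iota y}\cong H_{\tau y}.\]
Thus no $H_y$ is injective, and $\Lambda$ is Gorenstein. Every non-isomorphism $H_x\to H_y$ has image in $\rad H_y$, and the inclusion $\rad H_y\to H_y$ lifts to $E$. So these sequences are almost split, and $\mathfrak A(\Lambda)$ is the given quiver.
\end{proof}

\section{The mesh algebra of a configuration}\label{s:mesh}
In this section $k$ is any field, $\Delta$ is simply laced, $\widetilde Q=(\ZZ\Delta)_C$, and $Q=\widetilde Q/G$ is of type (III). A \emph{graded matrix algebra} is the endomorphism algebra of a graded free module of finite rank.

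\begin{theorem}\label{th:mesh}
There are a finite product $\cM$ of graded matrix algebras over rings $k[u_i^{\pm1}]$, with $u_i$ of positive degree, and an injective graded homomorphism $k(Q)\to\cM$ which is bijective in all degrees $\ge\kappa$. It sends each $e_x$ to a sum of diagonal matrix units.
\end{theorem}

By a representation we mean a covariant functor from $k(\widetilde Q)$ to finite-dimensional vector spaces. We use the simple representations $S_w$, the projectives $P_w=k(\widetilde Q)(w,-)$ and the injectives $I_w=k(\widetilde Q)(-,w)^\vee$, where $\vee$ is the $k$-dual. For a representation $M$, let $H_y^i(M)$ be the cohomology of the following complex, which starts in degree $0$:
\[M(y)\to\bigoplus_{y\to x}M(x)\to M(\tau^{-1}y)\quad(y\text{ stable}),\qquad M(p_c)\to M(\tau^{-1}c)\quad(y=p_c).\]
The presentation by mesh relations shows that $H^i_y(M)=\Ext^i(S_y,M)$ for $i=0,1$. It also gives the following two facts.
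\begin{itemize}
\item[(P1)] For stable $y$, we have $H^1_y(P_w)=0$ and $\dim H^2_y(P_w)=\delta_{w,\tau^{-1}y}$.
\item[(P2)] The map $P_w(c)\to P_w(p_c)$ is injective, with cokernel of dimension $\delta_{w,p_c}$.
\end{itemize}
Exactness of meshes under a condition like (C1) also appears in \cite{KS}.

\begin{lemma}\label{le:coh}
For every vertex $w$, the socle of $P_w$ is zero. For $c\in C$ we have
\[\dim H^1_{p_c}(P_w)=\begin{cases}h(\omega c,\tau w)&\text{if $w$ is stable},\\ \delta_{w,p_{\omega c}}&\text{if $w$ is projective}.\end{cases}\]
\end{lemma}
\begin{proof}
Suppose $S_v\subset P_w$. If $v$ is stable, let $N$ be $k(\ZZ\Delta)(-,v)^\vee$, extended by zero. If $v=p_c$, let $N$ be $k(\ZZ\Delta)(-,c)^\vee$, extended by an isomorphism $N(c)\to N(p_c)$ and by zero elsewhere. In both cases $N$ has finite length and socle $S_v$, and $N/S_v$ is supported on stable vertices. By (P1) the inclusion of $S_v$ extends to a map $N\to P_w$, which must be injective.

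However, there is $c'\in C$ with $N(c')\ne0=N(p_{c'})$. This follows from (C1) and \eqref{eq:serre} in the first case, and we take $c'=\omega c$ in the second. This contradicts (P2).

Put $f(x)=\dim P_w(x)$. For all stable $y$ we now have
\[f(y)-\sum_{y\to x}f(x)+f(\tau^{-1}y)=\delta_{w,\tau^{-1}y}.\]
Multiply by $h(\omega c,y)$ and sum over $y$. By \eqref{eq:knit} and (C2), the left side becomes
\[f(\omega c)-f(p_{\omega c})+f(\tau^{-1}c)-f(p_c)=-\delta_{w,p_{\omega c}}+\dim H^1_{p_c}(P_w).\]
The right side is $h(\omega c,\tau w)$ for stable $w$, and zero otherwise.
\end{proof}

We call $M$ \emph{exact at height $n$} if $H^*_y(M)=0$ for all $y$ of height $n$, and $M(c)\to M(p_c)$ is bijective for all $c\in C$ of height $n$. By Lemma \ref{le:coh}, $P_w$ is exact at all heights $\ge\hgt w+\kappa$. Let $\cV$ be the category of representations which are exact at every height. The stable vertices of heights $n$ and $n+1$ form a quiver $\Sigma_n$ of type $\Delta$.

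Exactness expresses each space as a kernel of later spaces and as a cokernel of earlier ones. Proceeding one height at a time, we obtain the following extension properties.
\begin{itemize}
\item[(E1)] If $W$ is exact at heights $\ge n$, a morphism $M\to W$ defined at large heights extends uniquely to heights $\ge n$.
\item[(E2)] If $W\in\cV$, a morphism $W\to M$ defined at all sufficiently negative heights extends uniquely to $\widetilde Q$.
\item[(E3)] If $V$ and $W$ are exact at heights $\ge n$, a morphism $V|_{\Sigma_n}\to W|_{\Sigma_n}$ extends uniquely to heights $>n$.
\end{itemize}
In particular, restriction to $\Sigma_n$ is fully faithful on $\cV$. By the representation theory of Dynkin quivers, $\cV$ has finitely many indecomposables. They have endomorphism ring $k$, and there is no oriented cycle of non-zero non-isomorphisms between them.

\begin{lemma}\label{le:hull}
For each $w$ there is an embedding $P_w\to\overline P_w$ with $\overline P_w\in\cV$, which is bijective at heights $\ge\hgt w+\kappa$. It induces $\Hom(\overline P_w,W)\cong W(w)$ for all $W\in\cV$.
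\end{lemma}
\begin{proof}
Let $f=\dim P_w$ and let $n$ be large. To pass from $\Sigma_n$ to $\Sigma_{n+1}$, we replace each $x$ of height $n$ by $\tau^{-1}x$. If $x\notin C$, this changes the dimension vector by the simple reflection at $x$. If $x\in C$, it changes nothing, since $f(x)=f(p_x)=f(\tau^{-1}x)$. Hence the dimension vectors on the $\Sigma_n$ lie in one orbit of the finite Weyl group.

By Gabriel's theorem, two of the restrictions $P_w|_{\gamma^i\Sigma_n}$ with $i\ge0$ are isomorphic. By (E3), there is then an isomorphism $P_w\cong g^*P_w$ at large heights for some $g\in G$ with $|g|>0$, where $(g^*M)(x)=M(gx)$. Using it, put $\overline P_w(x)=\varinjlim_sP_w(g^sx)$. This is an object of $\cV$ which agrees with $P_w$ at large heights.

By (E1), this identification extends to a map $P_w\to\overline P_w$, and its inverse extends to heights $\ge\hgt w+\kappa$. The kernel vanishes at large heights and has zero socle, so it is zero. Finally, (E1) gives $\Hom(\overline P_w,W)=\Hom(P_w,W)=W(w)$.
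\end{proof}

\begin{lemma}\label{le:ss}
There are no non-zero maps between non-isomorphic indecomposables of $\cV$.
\end{lemma}
\begin{proof}
Let $c\in C$, $w=p_{\omega c}$ and $X=\overline P_w/P_w$. Then $H^i_y(X)=H^{i+1}_y(P_w)$. By (P1) and Lemma \ref{le:coh}, $X$ has socle $S_{p_c}$, and $\Ext^1(S_y,X)=0$ for all $y$. Since $X$ vanishes at large heights, its socle is essential, so $X\subset I_{p_c}$. The quotient has zero socle and vanishes at large heights. Thus $X=I_{p_c}$.

It follows that $\overline P_w$ and $I_{p_c}$ agree below the height of $w$. For $W\in\cV$, (E2) gives natural isomorphisms
\[\Hom(W,\overline P_{p_{\omega c}})\cong\Hom(W,I_{p_c})\cong W(p_c)^\vee\cong\Hom(\overline P_{p_c},W)^\vee.\]
Let $\mathcal S$ be the finite set of isomorphism classes of indecomposable summands of the $\overline P_{p_c}$. By Yoneda's lemma, there is a permutation $V\mapsto V'$ of $\mathcal S$ with $\Hom(-,V)\cong\Hom(V',-)^\vee$ on $\cV$. Since $\Hom(V',V)\ne0$ and there are no cycles, $V'=V$. Hence, if $W\in\cV$ is indecomposable and there is a non-zero map between $W$ and $V\in\mathcal S$, then there are non-zero maps in both directions, and $W\cong V$.

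It remains to see that every non-zero $W\in\cV$ receives a non-zero map from some $\overline P_{p_c}$. Otherwise $W$ vanishes at all projective vertices, so long paths annihilate it. Then $W$ has non-zero socle, contrary to exactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mesh}]
By Lemmas \ref{le:hull} and \ref{le:ss}, the canonical map $\overline P_w\to\bigoplus_V\Hom_k(V(w),V)$ is an isomorphism, where $V$ runs over the indecomposables of $\cV$. So the action map
\begin{equation}\label{eq:act}
k(\widetilde Q)(w,x)\longrightarrow\bigoplus_V\Hom_k(V(w),V(x))
\end{equation}
is injective, and it is bijective if $\hgt x-\hgt w\ge\kappa$.

Choose one $V_i$ in each $G$-orbit of isomorphism classes. Let $g_i$ generate its stabilizer, with $|g_i|>0$, and choose an isomorphism $u_i\colon V_i\to g_i^*V_i$. The space $\bigoplus_xV_i(x)$, graded by height, is free of finite rank over $k[u_i^{\pm1}]$. The algebra $k(Q)$ acts on it, each arrow acting as the sum of its lifts. Let $\cM$ be the product of the endomorphism algebras of these free modules. On each graded piece of $e_wk(Q)e_x$, the map $k(Q)\to\cM$ is \eqref{eq:act}, because the $g^*V_i$ with $g\in G/\langle g_i\rangle$ list every indecomposable once.
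\end{proof}

\section{From configurations to orders}\label{s:real}
We keep $Q$ and $\cM$ as in Section \ref{s:mesh}. Fix $\zeta=\sum_iu_i^{n_i}$ homogeneous of degree $\ge\kappa$. This is a central unit of $\cM$ and a central non-zero-divisor of $k(Q)$. Since $k(Q)/(\zeta)$ is finite-dimensional, $k(Q)$ is graded free of finite rank over $k[\zeta]$.

\begin{proposition}\label{pr:lift}
\textup{(1)} For every deformation $\br$, we have $\gr A(\br)=k(Q)$, and $A(\br)$ admits a structure of $k[[t]]$-order.

\textup{(2)} The element $\zeta$ lifts to a homogeneous central element of $R(Q)$. The quotient $\Gamma=R(Q)/(\zeta-\pi)$ is an $R$-order with $\gr\Gamma=k(Q)$.
\end{proposition}
\begin{proof}
For large $d$, Theorem \ref{th:mesh} and Lemma \ref{le:rot} give $T_d(\cM)=T_d=0$. Multiplying by powers of the central unit $\zeta$, we get $T_d(\cM)=0$ for \emph{every} $d$.

(1) Let $\widehat\cM$ be the corresponding product of matrix algebras over the fields $k((u_i))$. Suppose that elements $a'\in a+\widehat\cM_{\ge2}$, with the same endpoints as the arrows $a$, satisfy $\br(a')\in\widehat\cM_{\ge d+2}$ for some $d\ge1$. The component of degree $d+2$ equals $\partial v$ for some $v$, and replacing $a'$ by $a'-v_a$ removes it. Starting from $a'=a$ and passing to the limit, we obtain a filtered homomorphism $A(\br)\to\widehat\cM$.

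The composite $k(Q)\twoheadrightarrow\gr A(\br)\to\cM$ is the embedding of Theorem \ref{th:mesh}. Thus $\gr A(\br)=k(Q)$, and $A(\br)$ is a subalgebra of $\widehat\cM$ containing $\widehat\cM_{\ge\kappa}$. It contains the central element $\zeta$, and a homogeneous $k[\zeta]$-basis of $k(Q)$ lifts to a $k[[\zeta]]$-basis of $A(\br)$.

(2) Let $\cM_R$ be the corresponding product over the rings $R[u_i^{\pm1}]$. Since $T_0(\cM)=0$, the same approximation, now modulo powers of $\pi$, lifts $k(Q)\to\cM$ to a graded homomorphism $R(Q)\to\cM_R$. The graded pieces of $\cM_R$ are free, and the map is injective modulo $\pi$. By Nakayama's lemma it is injective, and it is bijective in degrees $\ge\kappa$. Hence $R(Q)$ is $R$-free and contains $\zeta$. It has a finite homogeneous $R[\zeta]$-basis $(b_j)$, which gives an $R$-basis of $\Gamma$.

The image of the arrow ideal contains $\pi$ and is nilpotent modulo $\pi$, so it is the radical $J$ of $\Gamma$. Thus $J^n$ is spanned by the $\pi^ib_j$ for which $\zeta^ib_j$ has degree $\ge n$. Counting dimensions, the surjection $k(Q)\to\gr\Gamma$ is bijective.
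\end{proof}

The next argument follows Auslander and Roggenkamp \cite{AR}.

\begin{proposition}\label{pr:rec}
Let $\Gamma$ be an $R$-order with $\gr\Gamma=k(Q)$, and lift the $e_x$ to orthogonal idempotents. Then $\Lambda=e\Gamma e$ is Gorenstein, $\CM\Lambda=\add e\Gamma$, $\End_\Lambda(e\Gamma)=\Gamma$ and $\mathfrak A(\Lambda)=Q$.
\end{proposition}
\begin{proof}
By Lemma \ref{le:coh} for $\widetilde Q$ and its opposite, the mesh complexes are the minimal projective resolutions of the simple left and right $k(Q)$-modules $S_y$. They have length $2$ at stable vertices and length $1$ at projective vertices. As $\Gamma$ is complete, they lift to filtered resolutions over $\Gamma$. Moreover, the vanishing of $\Ext^i(S_y,-)$ on a projective module passes from $\gr\Gamma$ to $\Gamma$. Hence $\Gamma$ has global dimension $2$, and (P1) and Lemma \ref{le:coh} give
\begin{itemize}
\item[(i)] $\Ext^1_\Gamma(S_y,\Gamma)=0$ for stable $y$, on either side;
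\item[(ii)] $\Ext^2_\Gamma(S_y,e\Gamma)=0$ for all $y$.
\end{itemize}
For a right $\Gamma$-lattice $L$, (ii) gives $\Ext^2_\Gamma(L/\pi L,e\Gamma)=0$. By Nakayama's lemma, $\Ext^1_\Gamma(L,e\Gamma)=0$. So $e_w\Gamma$ is an injective lattice for each projective vertex $w$, say $e_w\Gamma\cong\Hom_R(\Gamma e_v,R)$. Then $\Ext^1_\Gamma(S_v,e_w\Gamma)\neq0$, and $v$ is projective by (i). It follows that $e\Gamma\cong\Hom_R(\Gamma e,R)$. Multiplying by $e$ shows that $\Lambda$ is Gorenstein.

The kernel and cokernel of $\Gamma\to\End_\Lambda(e\Gamma)$ are modules over $\Gamma/\Gamma e\Gamma$. This ring has finite length, since its associated graded ring is a quotient of $k(Q)/(e)$. The kernel therefore vanishes, and the map splits by (i). Its target is torsion-free, so it is bijective.

Every $L\in\CM\Lambda$ is the kernel of a map between injective lattices, and these are projective. So $\Hom_\Lambda(e\Gamma,L)$ is the kernel of a map between projective $\Gamma$-modules, and is itself projective. Thus $L\in\add e\Gamma$. The sink maps and almost split sequences correspond to the resolutions of the simple left $\Gamma$-modules, which gives $\mathfrak A(\Lambda)=Q$.
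\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Propositions \ref{pr:nec}, \ref{pr:ribbon}, \ref{pr:lift} and \ref{pr:rec}, it remains to realize type (III) when $\Delta$ is not simply laced and $k$ is finite. Then $G\subset\langle\tau\rangle$. Write $\Delta=\Delta'/\sigma$, with $\Delta'$ simply laced and $\sigma$ of order $2$ or $3$. The vertices of $\ZZ\Delta$ are the $\sigma$-orbits $[x]$, and $d_{[y][x]}=\sum_{x'\in[x]}d_{yx'}$.

By induction, using the signs recorded after the definition of $h_n$, we have $h_n([y],[x])=\sum_{x'\in[x]}h_n(y,x')$. So the preimage $C'$ of $C$ satisfies (C1) and $\omega C'=C'$. If $c,c'\in C'$ and $h(c',c)>0$, then $c'$ has the height of $c$ or of $\omega c$. This forces $c'=c$ or $c'=\omega c$. Thus $C'$ is a configuration. Put $Q'=(\ZZ\Delta'/G)_{C'}$.

Replace $\zeta\in R(Q')$ by the product of its $\sigma$-conjugates. Its reduction is still a non-zero-divisor with finite-dimensional quotient, so the conclusion of Proposition \ref{pr:lift}(2) is unchanged. Let $R'/R$ be unramified with Galois group identified with $\langle\sigma\rangle$. Let $\sigma$ act semilinearly on $\Gamma'=R'(Q')/(\zeta-\pi)$, let $\Gamma$ be the fixed ring, and put $\Lambda=e\Gamma e$.

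By Galois descent, $\Gamma'=R'\otimes_R\Gamma$. Proposition \ref{pr:rec} for $\Gamma'$ now shows that $\Lambda$ is Gorenstein and that $\Gamma=\End_\Lambda(e\Gamma)$. Each $\Lambda$-lattice $L$ is a summand of $R'\otimes_RL$, so $\CM\Lambda=\add e\Gamma$. Finally, $\Gamma/J$ is a product of fields, one of degree $\#[x]$ over $k$ for each orbit $[x]$. The $k$-dimension of $e_{[y]}(J/J^2)e_{[x]}$ is the number of arrows from $[y]$ to $[x]$, and minimal projective resolutions commute with the base change. Hence $\mathfrak A(\Lambda)=(\ZZ\Delta/G)_C$.
\end{proof}

\section{Deformed mesh relations}\label{s:def}
From now on $k$ is algebraically closed of characteristic $p$, and $Q$ is a trivially valued quiver from Theorem \ref{th:A}.

\begin{proposition}\label{pr:pres}
Let $\Lambda$ be a $k[[t]]$-order with $\mathfrak A(\Lambda)=Q$, and let $\Gamma$ be the endomorphism algebra of the sum of its indecomposable lattices. Then $\Gamma\cong A(\br)$ for some deformation $\br$, compatibly with the vertices.
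\end{proposition}
\begin{proof}
A choice of irreducible maps gives a surjection $\widehat{kQ}\to\Gamma$. The sink map $(a^*)_a$ of $\tau^{-1}x$ has a kernel whose components lift to elements $c_a\equiv\lambda_aa \bmod J^2$, with $\lambda_a\ne0$. Put $r_x=\sum_{s(a)=x}c_aa^*$, and let $K$ be the kernel of the induced map $\widehat{kQ}/\overline{(r_x)}\to\Gamma$.

Write an element of $Ke_y$ as $\sum_{t(b)=y}f_bb$. If $y$ is projective, its sink map is injective, so all $f_b$ lie in $K$. If $y=\tau^{-1}x$, exactness of the almost split sequence gives $f$ with $f_{a^*}-fc_a\in K$ for all $a$. In both cases the element lies in $KJ$. Hence $K\subset\bigcap_nJ^n=0$.

To remove the $\lambda_a$, we need $\mu_a,\nu_x\in k^\times$ with $\lambda_a\mu_a\mu_{a^*}=\nu_{s(a)}$. Since $k^\times$ is divisible, it suffices that the elements $a+a^*-s(a)$ are linearly independent in the free abelian group on arrows and vertices. Consider a relation with coefficients $n_a$. Then $n_a=0$ if $t(a)$ is projective, $n_{a^*}=-n_a$ otherwise, and $\sum_{s(a)=x}n_a=0$. This settles types (I) and (II). In type (III), pull back to $\ZZ\Delta$. Then $|n_a|$ depends only on the underlying edge of $\Delta$. If some of these numbers were non-zero, the last equation would fail at a leaf of the forest that they support.
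\end{proof}

\begin{lemma}\label{le:stable}
Let $\br$ and $\br'$ be deformations.
\begin{itemize}
\item[(1)] If $\br\equiv\br'\bmod\cI$, then $\br\sim\br'$.
\item[(2)] If $Q$ is of type \textup{(III)}, then $\br\sim\br'$ if and only if there is a surjection $\uA(\br')\to\uA(\br)$ fixing every $e_x$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{le:rot}, the lowest homogeneous term of $\br'-\br$ is $\partial u$, where $u$ has entries in $\cI\cap J^2$. Applying the automorphism $a\mapsto a+u_a$ to $\br$ removes this term and preserves the congruence. These automorphisms converge to one carrying $\br$ to $\br'$.

(2) Only sufficiency needs proof. Underlining denotes the omission of paths in $\cI$. The surjection lifts to an automorphism $\phi$ of the completed path algebra of the stable quiver. We have
\[\phi(\underline r'_x)=\nu_x\underline r_x+\sum_iv_i\,\underline r_{y_i}w_i,\]
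where the sum converges and $v_i$ or $w_i$ lies in $J$ for each $i$. The quadratic terms show that $\nu_x\ne0$. Extend $\phi$ to $\widehat{kQ}$ by multiplying $c\to p_c$ by $\nu_c$ and fixing $p_c\to\tau^{-1}c$. Put $r''_x=r_x+\nu_x^{-1}\sum_iv_ir_{y_i}w_i$. The deformation $\br''$ generates the same closed ideal as $\br$, and it is congruent modulo $\cI$ to the deformation $(\nu_x^{-1}\phi(r'_x))$. Now apply (1).
\end{proof}

Until the proof of Theorem \ref{th:B}, let $Q=(\ZZ\Delta/G)_C$. Choose a lift $\tilde x$ of each vertex $x$. An arrow $a\colon x\to y$ lifts to an arrow $\tilde x\to\gamma^{\epsilon(a)}\tilde y$. This defines a second grading $\epsilon$, for which the meshes are homogeneous. A path $\xi$ parallel to $m_x$ has length $2+j|\gamma|$, where $j=\epsilon(\xi)-\epsilon(m_x)$.

Hence, for $d>0$, the space $T_d$ vanishes unless $d=|g|$ for some $g\in G$. We then denote it by $T_g$. Put $F=g\tau^{-1}$. By the formula for $\partial$, the space $T_g$ is spanned by the paths from $x$ to $Fx$ in $\ZZ\Delta$, for all $x$, subject to the mesh relations and
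\begin{equation}\label{eq:rot}
w\equiv\gamma w,\qquad av\equiv-vF(a)\quad(a\text{ an arrow}).
\end{equation}
We call the last relation a \emph{rotation}. The next proposition is proved in Sections \ref{s:A}--\ref{s:E}.

\begin{proposition}\label{pr:T}
Let $g\in G$ with $|g|>0$. Then $\dim T_g=1$ if $g\in\cB_p(\Delta)$, and $T_g=0$ otherwise.
\end{proposition}

For each $g\in\cB(Q)$, we choose a path $\xi_g$ in the stable quiver with non-zero class in $T_g$. We view it as a family with one non-zero entry. In types $A$ and $D$ we make the particular choices given below. Once Theorem \ref{th:B} is proved, the next lemma shows that the algebra $A(\bm+\xi_g)$ is independent of the choice.

\begin{lemma}\label{le:nf}
Let $\br$ be a deformation, $d\ge1$ and $\br_0=\bm+\sum_{|g|<d}\lambda_g\xi_g$. Suppose that elements $a'\equiv a\bmod J^2$ of $\uA(\br)$ satisfy $\br_0(a')\equiv-\eta\bmod J^{d+3}$, with $\eta$ homogeneous of length $d+2$. Then
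\[\br\sim\br_0+\sum_{|g|\ge d}\lambda_g\xi_g\]
for some scalars $\lambda_g$, where the term with $|g|=d$ has the class of $\eta$ in $T_d$. In particular, every deformation is equivalent to some $\bm+\sum_g\lambda_g\xi_g$.
\end{lemma}
\begin{proof}
Write $\eta=\partial u+\lambda_g\xi_g$ in $k(Q)/(e)$, omitting the last term if $T_d=0$. The elements $a'+u_a$ satisfy the relations $\br_0+\lambda_g\xi_g$ modulo $J^{d+3}$. Repeat this for $d+1,d+2,\dots$. Since $\gr\uA(\br)$ is a quotient of $k(Q)/(e)$, the radical is nilpotent, and the relations eventually hold exactly. Lemma \ref{le:stable}(2) now applies. For the last assertion take $d=1$ and $a'=a$.
\end{proof}

The table in the introduction shows the following fact, which we use twice:
\begin{equation}\label{eq:prime}
\text{if }\gamma^j\in\cB_p(\Delta),\text{ then }p\nmid j.
\end{equation}

\begin{lemma}\label{le:sep}
The algebras $A(\bm)$ and $A(\bm+\xi_g)$, for $g\in\cB(Q)$, are pairwise non-isomorphic.
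\end{lemma}
\begin{proof}
Let $g=\gamma^j$, $d=|g|$, $\br=\bm+\xi_g$ and $B=A(\br)/J^{d+3}$. The corresponding quotients of $A(\bm)$, and of $A(\bm+\xi_{g'})$ with $|g'|>d$, equal $\gr B$. So it suffices to show that $B\ncong\gr B$.

Suppose that $\psi\colon\gr B\to B$ is an isomorphism. Composing with a graded automorphism, we may assume that $\gr\psi$ is the identity. Conjugating by an element of $1+J$, we may assume that $\psi$ fixes the $e_x$. Transport the derivation $\delta\colon a\mapsto\epsilon(a)a$ along $\psi$, and lift the result to $\widehat{kQ}$. We obtain a derivation $\delta+u$, where $u$ kills the $e_x$ and maps arrows into $J^2$. It preserves the ideal $(\br)+J^{d+3}$.

Now $\delta(r_x)=\epsilon(m_x)r_x+j(\xi_g)_x$, and $u(\xi_g)\in J^{d+3}$. Therefore
\[j(\xi_g)_x+u(m_x)\in(\br)+J^{d+3}.\]
The left side lies in $J^3$, and the meshes are linearly independent. So it lies in $J(\br)+(\br)J+J^{d+3}$, which is contained in $(\bm)+J^{d+3}$. Taking terms of length $d+2$ gives $j\xi_g=0$ in $T_g$. This contradicts \eqref{eq:prime}.
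\end{proof}

The following proposition is also proved in Sections \ref{s:A}--\ref{s:E}. There is nothing to prove unless $\#\cB(Q)\ge2$.

\begin{proposition}\label{pr:one}
If $g\in\cB(Q)$ and $\br=\bm+\xi_g+\sum_{|g'|>|g|}\lambda_{g'}\xi_{g'}$, then $\br\sim\bm+\xi_g$.
\end{proposition}

In types $A$ and $D$ we use this criterion.

\begin{lemma}\label{le:central}
Suppose that for every $\br$ as in Proposition \ref{pr:one} and every $g'\in\cB(Q)$ with $|g'|>|g|$, the algebra $\uA(\br)$ has a central element $Z\in J^{|g'|-|g|}$ whose term $Z_0$ of length $|g'|-|g|$ satisfies $Z_0\xi_g\ne0$ in $T_{g'}$. Then Proposition \ref{pr:one} holds for $Q$.
\end{lemma}
\begin{proof}
Let $g=\gamma^j$, and choose $g'$ with $\lambda_{g'}\neq0$ and $|g'|$ minimal. For $\mu\in k$, put $v=1+\mu Z$ and $a'=v^{\epsilon(a)}a$. Since $v$ is a central unit,
\[(\bm+\xi_g)_x(a')=v^{\epsilon(m_x)}(\bm+v^j\xi_g)_x\equiv(j\mu Z_0\xi_g-\lambda_{g'}\xi_{g'})_x\mod J^{|g'|+3}.\]
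By \eqref{eq:prime} we can choose $\mu$ so that the right side vanishes in $T_{g'}$. Lemma \ref{le:nf} then removes $\lambda_{g'}$ and changes only later coefficients. Repeat this finitely many times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
By Proposition \ref{pr:pres}, a basic order with quiver $Q$ has the form $eA(\br)e$. In types (I) and (II) all relations lie in $\cI$. So $\br\sim\bm$ by Lemma \ref{le:stable}(1), and the order exists by Proposition \ref{pr:ribbon}.

In type (III), every $eA(\br)e$ is a basic Gorenstein order with quiver $Q$, by Propositions \ref{pr:lift} and \ref{pr:rec}. By Lemma \ref{le:nf} we may take $\br=\bm+\sum\lambda_g\xi_g$. Multiplying all arrows by $\mu\in k^\times$ replaces $\lambda_g$ by $\mu^{|g|}\lambda_g$, so we may assume that the first non-zero coefficient, if any, is $1$. By Proposition \ref{pr:one}, $\br$ is equivalent to $\bm$ or to some $\bm+\xi_g$.

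Lattices are the finitely generated modules with zero socle. Hence the $k$-algebra $eA(\br)e$ determines $A(\br)$, by Proposition \ref{pr:rec}. Lemma \ref{le:sep} shows that the listed orders are pairwise non-isomorphic.
\end{proof}

\section{Type $A$}\label{s:A}
Let $\Delta=A_n$, with vertices $1,\dots,n$, which we call rows. A path in $\ZZ\Delta$ is given by its source and a word in the letters $\mathsf u$ (up) and $\mathsf d$ (down). The mesh relations say $\mathsf{ud}=-\mathsf{du}$, where a word leaving the quiver is zero.

\begin{proof}[Proof of Proposition \ref{pr:T} for type $A$]
Suppose that $\bar g=1$. Then the paths spanning $T_g$ lie over closed walks in $\Delta$. After a rotation such a path contains $\mathsf{du}$, which we replace by $-\mathsf{ud}$. This raises the walk, and repetition pushes it out of the quiver. So $T_g=0$.

Suppose that $\bar g\neq1$, and put $L=|g|+2$. If $L>n-1=\kappa-2$, then $T_g=0$. Let $L\le n-1$. A word of length $L$ with $i$ letters $\mathsf d$ leads from $x$ to $Fx$ precisely when $x$ is in row $(n+1-L)/2+i$, and it never leaves the quiver. So each defining relation of $T_g$ identifies two paths up to sign. Paths with the same source agree up to sign, and rotations connect all possible sources. Thus $\dim T_g\le1$. If $p=2$, the sum of the coefficients is a well-defined linear form on $T_g$, so every path has non-zero class.

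For arbitrary $p$, take a path $w=\mathsf{ud}w'$. The word $\mathsf{ud}$ anticommutes with both letters, and $F$ exchanges the letters. So two rotations give
\[w\equiv w'\mathsf{du}=(-1)^{L-1}\tau^{-1}w.\]
On the other hand, $L$ rotations give $w\equiv(-1)^LFw\equiv(-1)^L\tau^{-1}w$. Hence $2T_g=0$.
\end{proof}

Call a vertex \emph{middle} if it lies in the middle row ($n$ odd) or in one of the two middle rows ($n$ even). We choose all $\xi_g$ to start at one middle vertex.

\begin{proof}[Proof of Proposition \ref{pr:one} for type $A$]
We may assume $p=2$, $n\geq4$ and $\bar\gamma\ne1$. Put $l=|\gamma|$ and let $e'$ be the sum of the middle idempotents. There are exactly $l$ paths $w_1,\dots,w_l$ of length two in $\ZZ\Delta/G$ which leave the middle and return. The relations outside the middle are undeformed. So $e'\uA(\br)e'$ is generated by the $w_i$ and the arrows between middle vertices.

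If $n$ is even, these arrows form an oriented cycle of length $l$. If $n$ is odd, we get an oriented cycle of length $l$ by choosing one of the two $w_i$ at each middle vertex. In either case the relations at the middle vertices say that each $w_i$ is congruent modulo $J^3$ to a segment $v_i$ of the cycle of length two. By nilpotency, $e'\uA(\br)e'$ is generated by the steps of the cycle. Let $\theta$ be the sum, over the middle vertices, of the paths going once around the cycle. It is central in $e'\uA(\br)e'$, and $w_i=v_if_i(\theta)$ for polynomials $f_i$.

Let $Z_x$ be the closed path of length $2l$ at $x$ which moves alternately away from the middle and back, with $Z_x=0$ in the boundary rows. For middle $x$ this path uses each $w_i$ exactly once, because $\gamma$ exchanges the two halves of the strip. Hence
\[Z_x=e_x\theta^2\prod_if_i(\theta).\]
In particular, for odd $n$ it does not matter which side of the middle is used. The formula shows that $Z=\sum_xZ_x$ commutes with arrows between middle vertices. It commutes with the other arrows by the undeformed mesh relations.

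The elements of $\cB(Q)$ are odd powers of $\gamma$. If $g'=g\gamma^{2s}\in\cB(Q)$, then $Z^s\xi_g$ is a single path, so its class in $T_{g'}$ is non-zero. Apply Lemma \ref{le:central}.
\end{proof}

\section{Type $D$}\label{s:D}
We begin with a description of $T_g$ which is valid in types $D$ and $E$. Put $N=|g|/2+1$, and let $\Pi=k(\ZZ\Delta/\langle\tau\rangle)$ be the preprojective algebra. Let $o$ be the branch vertex, and let $x,y,z$ be the loops of length two from $o$ into the three arms. If the arms have $n_1-1$, $n_2-1$ and $n_3-1$ vertices, then
\[e_o\Pi e_o=k\langle x,y,z\rangle/(x^{n_1},y^{n_2},z^{n_3},x+y+z);\]
see \cite{MOV,Sc}. For $\bar g=1$, the reduction to the branch vertex below is taken from these papers.

\begin{lemma}\label{le:star}
\textup{(1)} If $\bar g=1$, then $T_g$ is the space of $\bar\gamma$-coinvariants of $(\Pi/[\Pi,\Pi])_{2N}$.

\textup{(2)} In general, $T_g$ is the span of the words of $N$ letters in $e_o\Pi e_o$, modulo
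\[w\equiv\bar\gamma w,\qquad \ell w\equiv w\,\bar g(\ell),\qquad \ell^N\equiv0\ \text{ if }\bar g(\ell)=\ell\qquad(\ell\in\{x,y,z\}).\]
\end{lemma}
\begin{proof}
Rotating $2N$ times gives $w\equiv Fw\equiv\tau^{-1}w$. So \eqref{eq:rot} may be read in $\Pi$. Changing the sign of all paths starting at vertices of one colour proves (1).

Consider a path which avoids $o$, or a power $\ell^N$ with $\bar g(\ell)=\ell$. It is a closed walk in the union of $o$ and an arm fixed by $\bar g$. It vanishes in $T_g$, since it can be pushed off the end of the arm as in Section \ref{s:A}. So the space in (2) maps onto $T_g$.

For the inverse, rotate each path through $o$ until it starts at $o$, keeping track of signs, and send the other paths to zero. This respects \eqref{eq:rot}. It respects a relation $v\,m_i\,v'$ if $v$ or $v'$ meets $o$. Otherwise the relation lies in the union of $o$ and an arm fixed by $\bar g$, and each term is sent to $0$ or to $\pm\ell^N\equiv0$.
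\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:T} for type $D$]
Here $(n_1,n_2,n_3)=(2,2,n-2)$, and $T_g=0$ unless $2\le N\le n-2$. Suppose that $\bar\gamma$ fixes $z$, and let $\sigma$ exchange $x$ and $y$. The words of $N$ letters are spanned by the alternating words $X=xyx\cdots$ and $Y=yxy\cdots$. The relation $z^N\equiv0$ reads $X+Y\equiv0$, and it includes the only possible relation between $X$ and $Y$ in $e_o\Pi e_o$.

If $\bar g\ne\sigma^N$, then the rotation of $X$ ends in a square, so $T_g=0$. If $\bar g=\sigma^N$, the remaining relations say just $X\equiv Y$, so $T_g=k/2k$. This is the entry in the table.

The only other case is $n=4$, $N=2$, $g=\gamma$, with $\bar g$ of order three. Say $\bar g(x)=y$. Then $xy$ spans $T_g$, and $xy\equiv y^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:one} for type $D$]
We may assume $p=2$, $n\ge5$ and $\gamma=\tau^{-l}\sigma^{l+1}$. Then $\cB(Q)$ consists of the $\gamma^j$ with $j$ odd and $1\le lj\le n-3$. Let $o_i$, for $i\in\ZZ/l$, be the branch vertices of $\ZZ\Delta/G$. The $2l$ paths of length two through the short arms can be numbered as $s_i=a_ib_i\colon o_i\to o_{i+1}$, with $i\in\ZZ/2l$, so that the meshes on the short arms are $b_ia_{i+l+1}$. We choose
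\[\xi_{\gamma^j}=s_0s_1\cdots s_{lj},\]
which is an alternating word.

Let $\mathcal E$ be the completed path algebra with arrows $s_i$, modulo the relations $s_is_{i+l+1}=0$. Put $S=\sum_is_i$ and $\theta=S^{2l}$. Then $\theta$ is a central non-zero-divisor of $\mathcal E$, and $\theta\xi_{\gamma^j}=\xi_{\gamma^{j+2}}$. By the relations $\br$ at the branch vertices, the sum of the paths of length two from the $o_i$ into the long arm and back is the image in $\uA(\br)$ of
\[z=S+f\,s_0\cdots s_l\in\mathcal E,\qquad\text{for some }f\in k[\theta].\]
Put $w=z^l$, $\alpha=s_0\cdots s_{l-1}$ and $\beta=s_l\cdots s_{2l-1}$. At the vertex $o_0$ we have $\alpha^2=\beta^2=0$, $\theta=\alpha\beta+\beta\alpha$ and $w=\alpha+\beta+f\alpha\beta$. Squaring gives
\[w^2=\theta+\theta f(\theta)w\]
at $o_0$. Both sides commute with the non-zero-divisor $z$, so the equation holds at every $o_i$. Solving it recursively gives $\theta=\psi(w)$ for a power series $\psi(w)=w^2+\cdots$.

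Consider the closed paths of length $2l$ which start at a branch vertex or on the long arm, and move alternately outward along the long arm and back. Let $W$ be their sum. It restricts to $w$ at the branch vertices, and it commutes with the arrows of the long arm by the undeformed mesh relations. Define
\[Z=\psi(W)+\sum_ib_is_{i+1}\cdots s_{i+2l-1}a_i\in J^{2|\gamma|}.\]
This element commutes with the arrows of the long arm. It equals $\theta$ at the branch vertices, so it commutes with all $a_i$ and $b_i$ by the relations $b_ia_{i+l+1}=0$. Thus $Z$ is central, and $Z^s\xi_{\gamma^j}=\xi_{\gamma^{j+2s}}$. Apply Lemma \ref{le:central}.
\end{proof}

\section{Type $E$}\label{s:E}
We use the following result of Schedler, in which $[d]$ indicates path length $d$.

\begin{theorem}[{\cite[Theorem 13.1.1]{Sc}}]\label{th:Sc}
For the preprojective algebra $\Pi_\ZZ$ over $\ZZ$, the part of $\Pi_\ZZ/[\Pi_\ZZ,\Pi_\ZZ]$ of positive degree is
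\begin{align*}
E_6:&\quad \ZZ/2[4]\oplus\ZZ/3[6],\\
E_7:&\quad \ZZ/2[4]\oplus\ZZ/2[8]\oplus\ZZ/2[16]\oplus\ZZ/3[6],\\
E_8:&\quad \ZZ/2[4]\oplus\ZZ/2[8]\oplus\ZZ/2[16]\oplus\ZZ/2[28]\oplus\ZZ/3[6]\oplus\ZZ/3[18]\oplus\ZZ/5[10].
\end{align*}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{pr:T} for type $E$]
If $\bar\gamma=1$, the result follows from Lemma \ref{le:star}(1) and Theorem \ref{th:Sc}, with $g=\tau^{-i}$ corresponding to degree $2i+2$. This covers $E_7$ and $E_8$.

Let $\Delta=E_6$ and $\bar\gamma=\sigma$. Then $e_o\Pi e_o=k\langle y,z\rangle/(y^3,z^3,(y+z)^2)$, the automorphism $\sigma$ exchanges $y$ and $z$, and we may assume $2\le N\le5$. If $\bar g=1$, then $N$ is odd, and by Theorem \ref{th:Sc} only $N=p=3$ needs attention. In that case $\Pi/[\Pi,\Pi]$ is spanned in degree $6$ by $y^2z$ and $yz^2$. The relation $(y+z)^2y$ gives $2y^2z+yz^2\equiv0$, that is, $y^2z\equiv yz^2$. So $\sigma$ acts trivially and $T_g=k$.

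If $\bar g=\sigma$, we use Lemma \ref{le:star}(2). We group the words in $y,z$ into orbits under $\ell w\mapsto w\sigma(\ell)$, and discard each orbit containing a word with a factor $y^3$ or $z^3$. It remains to impose $(y+z)^2w\equiv0$ for all words $w$ of $N-2$ letters. The result is as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$N$&surviving orbits&relations&$T_g$\\ \hline
$2$&$yz$&$4\,yz$&$k/4k$\\ \hline
$3$&$yzy$&$yzy$&$0$\\ \hline
$4$&$yzyz$&$yzyz$&$0$\\ \hline
$5$&$yzyzy,\ yzyyz$&$yzyzy+yzyyz,\ \ 2\,yzyyz$&$k/2k$\\ \hline
\end{tabular}
\end{center}
For $N=3,4$ take $w=y,yy$. For $N=5$, up to symmetry, $w=yzy$ gives the first relation, $w=yyz$ and $w=yzz$ give the second, and $w=yyy$ gives none. We obtain the elements $\tau^{-1}\sigma$ and $\tau^{-4}\sigma$ of $\cB_2(E_6)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:one} for type $E$]
An infinite cyclic group contains at most one element of $\cB_p(E_6)$. In types $E_7$ and $E_8$ we have $\omega=\tau^8$ and $\omega=\tau^{14}$, and each vertex $c$ satisfies $h(\tau^ic,c)>0$ for some $1\le i\le5$. Indeed, take $i=n_j$ at the end of the $j$-th arm and $i=1$ elsewhere. So (C2) excludes $G=\langle\tau\rangle$. By the table, the only remaining case with $\#\cB(Q)\ge2$ is
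\[\Delta=E_8,\qquad G=\langle\tau^2\rangle,\qquad p=3,\qquad\cB(Q)=\{\tau^{-2},\tau^{-8}\}.\]

We show that there are at most three classes of deformations. This suffices. Indeed, the three classes are then those of Lemma \ref{le:sep}, and its proof distinguishes $\bm+\xi_{\tau^{-2}}+\lambda\xi_{\tau^{-8}}$ from both $\bm$ and $\bm+\xi_{\tau^{-8}}$ modulo $J^7$.

By Lemma \ref{le:stable}(2), the number of classes does not depend on $C$. We take $C=Gc$, with $c$ at the end of the longest arm. This is the configuration of the curve singularity $E_8$ \cite{DW}. The recursion for $h$ gives
\[\sum_ih(c,\tau^{-i}c)q^i=1+q^5+q^9+q^{14}.\]
By \eqref{eq:knit}, the solution of the stable mesh recursion with a unit source at $c$ is $\sum_{i\ge0}(-1)^ih(\tau^{-15i}c,-)$. Let $H(q)$ be the Hilbert series of $ek(Q)e$, where $q$ counts length two. By (P1) and Lemma \ref{le:coh}, $\dim P_{p_c}$ satisfies the stable mesh recursion with a source of size $\dim P_{p_c}(p_{c'})$ at $\tau^{-1}c'$ for each $c'\in C$. With (P2), this gives
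\[H=1+H\cdot\Big[\frac{q(1+q^5+q^9+q^{14})}{1+q^{15}}\Big]_{\mathrm{even}},\qquad\text{so}\qquad H=\frac{1-q^{30}}{(1-q^6)(1-q^{10})}.\]
In the variable $q^2$, this is the series of the semigroup $\langle3,5\rangle$. Hence $e\cM e=k[u^{\pm1}]$. By the proof of Proposition \ref{pr:lift}, $\Lambda=eA(\br)e$ is a closed subalgebra of $k[[u]]$ with value semigroup $\langle3,5\rangle$. In particular it contains $u^8k[[u]]$.

Since $p\ne5$, we may choose $u$ with $u^5\in\Lambda$. Then $\Lambda=k[[v,u^5]]$ with $v=u^3+\alpha u^4+\beta u^7$. For $\lambda\in k$, the parameter $u'=u(1+\lambda v)$ also has its fifth power in $\Lambda$. In characteristic $3$ we have
\[v\equiv u'^3+\alpha u'^4+(\beta-\lambda\alpha)u'^7\mod u^8.\]
So we can remove $\beta$ if $\alpha\neq0$. After rescaling $u$, the pair $(\alpha,\beta)$ is $(0,0)$, $(0,1)$ or $(1,0)$.

Finally, an isomorphism between two such orders induces an isomorphism between the algebras $A(\br)$. It can be taken to fix the vertices, since the translation quiver $Q$ has no non-trivial automorphism. So there are at most three classes.
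\end{proof}

This completes the proof of Theorem \ref{th:B}. We finish by comparing it with the commutative case.

\begin{example}\label{ex}
(1) The curve singularities $A_{2n}$ and $D_{2n+1}$ have $\Delta=A_{2n}$, $|\gamma|=1$ and $\Delta=A_{4n-1}$, $|\gamma|=2$, respectively, with $\bar\gamma\ne1$ \cite{DW}. In both cases Theorem \ref{th:B} gives $n$ forms for $p=2$. For the curve $E_6$ we have $\gamma=\tau^{-1}\sigma$, which gives two forms for $p=2$ and for $p=3$. For the curves $E_7$ and $E_8$ we have $\gamma=\tau^{-2}$. This gives two forms of $E_7$ for $p=3$, three forms of $E_8$ for $p=3$, and two forms of $E_8$ for $p=5$. These numbers agree with \cite{KiSt}.

(2) Keep the configuration of the curve $E_8$ and take $G=\langle\tau^{2l}\rangle$ with $l\ge2$. The orders are noncommutative, with $l$ simple modules. A non-standard form exists exactly when $(l,p)$ is $(2,3)$, $(2,5)$ or $(4,3)$, and it is then unique.

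(3) Let $\Delta=D_n$ and $G=\langle\tau\rangle$, and let $C$ be the row at the end of the long arm. In \cite{Lu} this corresponds to the $2$-Brauer relation without chords. There are exactly $\lfloor n/2\rfloor$ basic orders with this quiver if $p=2$, and exactly one otherwise.
\end{example}

\end{document}
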